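\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Cluster structures on higher Teichm\"uller spaces]{A Short Proof of the Cluster Structure on Higher Teichm\"uller Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le proved that the moduli spaces $\A_{G,S}$ and $\X_{G',S}$ of Fock and Goncharov form a cluster ensemble when $G$ has type $G_2$, and Goncharov and Shen proved this for every semi-simple group. We give a short proof which is the same in all types. A flip, a rotation of a triangle and an arbitrary change of reduced word are all obtained by pushing a lattice path across a square grid, and each cell of the grid is governed by a calculation in $SL_2$. No braid move is analyzed, so the proof needs neither computations in rank two nor folding. In type $G_2$ we recover Le's seed exactly.
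\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an oriented surface $S$ with holes and marked points, a simply connected semi-simple group $G$, and its adjoint form $G'$. Fock and Goncharov \cite{FG1} attached to these data two moduli spaces of local systems, $\A_{G,S}$ and $\X_{G',S}$, and proved in type $A$ that they form a cluster ensemble. Le treated the other classical groups in \cite{Le1}, and the main theorem of \cite{Le2} is the same statement for $G_2$. A seed depends on three choices: an ideal triangulation, a vertex in each triangle, and a reduced word for $w_0$ in each triangle. Most of the work lies in showing that these choices can be changed by mutations. We prove the theorem, including this independence, for every $G$ (Theorem~\ref{main}). We then check that in type $G_2$ our seeds are those of \cite{Le2}.

Several proofs are known. In \cite{Le2} the $G_2$ seed comes from folding $Spin_8$, whose functions were computed in \cite{Le1}, and the mutation sequences are followed quiver by quiver. Zickert \cite{Z} found explicit sequences for all groups of rank two. Goncharov and Shen \cite{GS} proved the theorem for all $G$. They treat the three choices by three separate arguments, and a change of word is broken into braid moves, which leads back to calculations in rank two. Gilles \cite{Gi} gave another construction, for words built from Coxeter elements. For braid varieties, the braid moves are checked directly in simply-laced types and by folding in the others \cite{GLSB}.

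Our starting point is the usual picture of a flip. One subdivides two opposite sides of a quadrilateral by chains of flags. Pairs of flags, one from each chain, form a grid, and each monotone path in the grid gives a seed. We collapse a third side of the quadrilateral, so that the two chains leave from one vertex of a triangle, and we allow their reduced words to be \emph{unrelated}. One extreme path then sees only the first word. The other sees only the second word, and sees it from a different vertex of the triangle. So a single sweep proves both invariance under rotation and independence of the word. The proof is short for three reasons.

\begin{enumerate}
\item There is only one local move, and it takes place in $SL_2$.
\item Every exchange matrix is read off from one two-form, which is visibly cyclic and additive under gluing. We never mutate a quiver by hand.
\item In the collapsed grid the cluster variables are irreducible factors of minors, so the local move gives the exchange relation only up to a monomial. A volume form shows that this monomial is $1$, and we never compute the factorizations.
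\end{enumerate}

Many ingredients are borrowed. The seeds come from \cite{BFZ, Le2, LL}, and we describe them by the normalized chains of \cite{GS}. The treatment of the flip follows \cite{FG3, GS, SW} and rests on an identity of Fomin and Zelevinsky \cite{FZ}. Exchanging left and right steps in non-generic position is one of the moves of \cite{CGGLSS, GLSB}. Taking irreducible factors as cluster variables, with the exchange matrix given by a two-form, is the method of \cite{GLSB}, where the definition of the variables is credited to Speyer. The cocycle behind our two-form is classical and is used on Bruhat cells by Mellit \cite{M}; lifting the Bruhat decomposition to a central extension is a device from the theory of Steinberg groups \cite{St}. To our knowledge, the new points are the elimination of braid moves by means of two unrelated words, and the argument in (3).

Section 2 fixes notation and lists the standard facts that we quote. Section 3 contains the proof. Section 4, on which the proof does not depend, makes the comparison with \cite{Le2}.

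\section{Background}

\subsection{Setup}

We work over $\C$; all the functions we construct are defined over $\mathbb{Q}$. Fix a pinning of $G$, with maximal torus $H$ and maximal unipotent subgroup $U$. Let $\alpha_i,\alpha_i^\vee,\omega_i$, for $1\le i\le n$, be the simple roots, simple coroots and fundamental weights. Let $x_i(t),x_i^-(t),\bar s_i$ be the images of
$\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$
in the $i$-th copy of $SL_2$. An element $w$ of the Weyl group has a lift $\bar w$, the product of the $\bar s_i$ along a reduced word. Put $N=\ell(w_0)$, $s_G=\bar w_0^2$, $\lambda^*=-w_0\lambda$ and $\alpha_{i^*}=\alpha_i^*$. The element $s_G$ is central and $s_G^2=1$. Let $\chi_i$ be the additive character of $U$ which sends $x_i(t)$ to $t$ and kills the other root subgroups.

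Let $d_i$ be the squared length of $\alpha_i$, where short roots have length $1$. Let $\kappa$ be the invariant symmetric form on the Lie algebra of $G$ with $\kappa(\alpha_i^\vee,\cdot)=\alpha_i/2d_i$ on the Cartan subalgebra. For $h\in H$ put
$$\Pi_j(h)=\prod_{l\ne j}\omega_l(h)^{-\langle\alpha_j,\alpha_l^\vee\rangle},\qquad\text{so that}\qquad \alpha_j(h)=\omega_j(h)^2/\Pi_j(h).$$

Let $\A=G/U$ and $\B=G/HU$. The torus $H$ acts on $\A$ on the right, and weights of functions refer to this action. For principal flags $A=g_AU$ and $B=g_BU$, the Bruhat decomposition gives a unique element
$$\delta(A,B)=\bar w\,h(A,B),\qquad h(A,B)\in H,$$
with $g_A^{-1}g_B\in U\delta(A,B)U$. The pair is \emph{generic} if $w=w_0$, and its \emph{edge functions} are then $\Delta_i(A,B)=\omega_i(h(A,B))$. Inverting $\delta(A,B)$ gives
\begin{equation}\label{swap}
\Delta_i(s_GB,A)=\Delta_{i^*}(A,B).
\end{equation}
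We have $\Delta_i(A,B)=\langle g_Av_{i^*},g_Bv_i\rangle$, where $v_i\in V_{\omega_i}$ is a highest weight vector and the pairing is invariant and suitably scaled. Thus $\Delta_i$ is regular on $\A^2$, of weight $(\omega_{i^*},\omega_i)$. Call a regular function \emph{prime} if its divisor is reduced and irreducible. Each $\Delta_i$ is prime, and its divisor is the closure of the stratum $w=w_0s_i$. These $n$ divisors make up the non-generic locus.

\subsection{The spaces $\A_{G,S}$ and $\X_{G',S}$}\label{spaces}

We assume that $S$ has an ideal triangulation. The space $\X_{G',S}$ parameterizes $G'$-local systems with a flat choice of flag near each vertex of the triangulation. The space $\A_{G,S}$ parameterizes twisted $G$-local systems with a flat choice of principal flag there. Forgetting decorations gives a map $p:\A_{G,S}\to\X_{G',S}$. For an $m$-gon the two spaces are $\Conf_m\B=G\backslash\B^m$ and $\Conf_m\A=G\backslash\A^m$. Changing the first vertex of the polygon acts on the latter by the twisted cyclic shift $(A_1,\dots,A_m)\mapsto(A_2,\dots,A_m,s_GA_1)$.

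We use the cutting and gluing description of \cite{FG1}. Given a triangulation:
\begin{itemize}
\item A generic point of $\A_{G,S}$ is a point of $\Conf_3\A$ for each triangle, with matching edge functions along each internal edge.
\item A generic point of $\X_{G',S}$ is a point of $\Conf_3\B$ for each triangle, together with a gluing along each internal edge. The gluings along one edge form a torsor for the maximal torus $H'$ of $G'$.
\end{itemize}
We also use a topological fact: any two triangulations without self-folded triangles are joined by flips through triangulations of the same kind \cite{LF, AKP}.

\subsection{Cluster algebras}\label{cluster}

Our conventions agree with \cite{Le2}. A seed has variables $f_k$, some of them frozen, positive integer multipliers $d_k$, and a rational matrix $(b_{kl})$ with $b_{kl}/d_k$ skew-symmetric. The entry $b_{kl}$ is an integer unless $k$ and $l$ are both frozen. Put $X_k=\prod_lf_l^{b_{kl}}$ and
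\begin{equation}\label{form}
\Omega=\frac12\sum_{k,l}\frac{b_{kl}}{d_k}\dlog f_k\wedge\dlog f_l .
\end{equation}
The contraction of $\Omega$ with $f_k\,\partial/\partial f_k$ is $d_k^{-1}\dlog X_k$. In particular, the variables, the multipliers and $\Omega$ determine the matrix.

Write a Laurent monomial as $Y=Y^+/Y^-$ in lowest terms, and put $[x]_+=\max(x,0)$. Mutation at an unfrozen index $k$ replaces $f_k$ by $(X_k^++X_k^-)/f_k$. It negates row and column $k$ of the matrix and adds $[b_{lk}]_+[b_{km}]_+-[-b_{lk}]_+[-b_{km}]_+$ to the other entries $b_{lm}$. We quote three elementary properties \cite{BFZ, FG2, GSV}. Mutation preserves $\Omega$. It preserves the rank of the set of unfrozen rows. It acts on the monomials $X_l$ by the $\X$-mutation rule
\begin{equation}\label{xmut}
X_k\mapsto X_k^{-1},\qquad X_l\mapsto X_lX_k^{[b_{lk}]_+}(1+X_k)^{-b_{lk}}\quad(l\neq k).
\end{equation}

\section{General groups}

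\subsection{Steps and squares}

In this subsection and the next, flags are defined over a function field $F$ over $\C$.

Let $\delta=\delta(A,B)=\bar wh$. A \emph{right step} of type $j$ replaces $B$ by a flag $B'$ with $\delta(B,B')=\bar s_j$. A \emph{left step} of type $i$ replaces $A$ by a flag $A'$ with $\delta(A',A)=\bar s_i$. The step is \emph{rising} if $w\alpha_j>0$, respectively $w^{-1}\alpha_i>0$. Otherwise it is \emph{level}.

Choose representatives with $g_A^{-1}g_B=\delta$. The new pair is then represented by $\delta x_j(y)\bar s_j$ or by $\bar s_ix_i(z)\delta$, and we call $y$ or $z$ the \emph{parameter} of the step. We only consider level steps with non-zero parameter. The $SL_2$ identities
\begin{equation}\label{sl2}
x_j(y)\bar s_j=x_j^-(1/y)\,\alpha_j^\vee(y)\,x_j(-1/y),\qquad
\bar s_ix_i(z)=x_i(-1/z)\,\alpha_i^\vee(1/z)\,x_i^-(1/z)
\end{equation}
give the following Bruhat decompositions, in which each bracket lies in $U$:
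\begin{equation}\label{steps}
\begin{aligned}
\delta x_j(y)\bar s_j&=[\delta x_j(y)\delta^{-1}]\cdot\delta\bar s_j&&\text{(rising)},\\
\delta x_j(y)\bar s_j&=[\delta x_j^-(1/y)\delta^{-1}]\cdot\delta\alpha_j^\vee(y)\cdot x_j(-1/y)&&\text{(level)},\\
\bar s_ix_i(z)\delta&=\bar s_i\delta\cdot[\delta^{-1}x_i(z)\delta]&&\text{(rising)},\\
\bar s_ix_i(z)\delta&=x_i(-1/z)\cdot\alpha_i^\vee(1/z)\delta\cdot[\delta^{-1}x_i^-(1/z)\delta]&&\text{(level)}.
\end{aligned}
\end{equation}
So a rising step lengthens $w$ and replaces $h$ by $s_j(h)$ or $h$. A level step keeps $w$ and multiplies $h$ by a coroot evaluated at the parameter. If we start from $u\delta u'$ with $u,u'\in U$, and multiply by $x_j(t)\bar s_j$ or by $\bar s_ix_i(t)$, the parameter is
\begin{equation}\label{shift}
y=t+\chi_j(u'),\qquad\text{respectively}\qquad z=t+\chi_i(u),
\end{equation}
because $\bar s_j$ normalizes $\ker\chi_j$.

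A left step and a right step can be taken in either order, which gives a square of four steps. Put $h_{10}=h(A',B)$, $h_{01}=h(A,B')$ and $h_{11}=h(A',B')$.

\begin{lemma}\label{square}
There are three kinds of square.
\begin{enumerate}
\item[(i)] If $w\alpha_j\ne\pm\alpha_i$, then opposite sides of the square are both rising, or both level with the same parameter.
\item[(ii)] If $w\alpha_j=\alpha_i$, then $d_i=d_j$, $h_{10}=h$ and $h_{01}=s_j(h)$.
\item[(iii)] If $w\alpha_j=-\alpha_i$, then $d_i=d_j$, all four steps are level, and
$$h_{10}=h\alpha_j^\vee(z),\quad h_{01}=h\alpha_j^\vee(y),\quad h_{11}=h\alpha_j^\vee(v),\qquad v=yz-\alpha_j(h)^{-1}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bracket produced by the left step lies in the root subgroup of $\pm w^{-1}\alpha_i\neq\alpha_j$, so $\chi_j$ kills it. Also $s_i$ preserves the sign of $w\alpha_j$. By \eqref{shift}, the left step changes neither the parameter of the right step nor whether it rises. The same holds with left and right exchanged.

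(ii) Both steps out of $(A,B)$ are rising.

(iii) Write $\bar w=\bar s_i\bar w'=\bar w'\bar s_j$, where $w'\alpha_j=\alpha_i$. Conjugation by $\bar w'$ sends $x_j(t)$ to $x_i(\epsilon t)$ and $x_j^-(t)$ to $x_i^-(t/\epsilon)$ for some constant $\epsilon$. It therefore sends $\bar s_j$ to $\alpha_i^\vee(\epsilon)\bar s_i$, which forces $\epsilon=1$. Hence the bracket in the last line of \eqref{steps} is
$$h^{-1}\bar s_j^{-1}x_j^-(1/z)\bar s_jh=x_j\bigl(-1/(z\alpha_j(h))\bigr).$$
By \eqref{shift}, the right step that follows has parameter $v/z$. Finally $\alpha_i^\vee(1/z)\delta=\delta\alpha_j^\vee(z)$.
\end{proof}

In case (iii), multiplying the formula for $v$ by $\omega_j(h)^2$ gives
\begin{equation}\label{plucker}
\omega_j(h_{10})\,\omega_j(h_{01})=\omega_j(h)\,\omega_j(h_{11})+\Pi_j(h).
\end{equation}
For $w=w_0$ this is the identity of \cite[Theorem 1.17]{FZ}.

\subsection{The two-form}

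For $g,g'\in G(F)$ put $(g|g')=\kappa(g^{-1}dg\wedge dg'\,g'^{-1})$. The invariance of $\kappa$ gives
$$(g|g')+(gg'|g'')=(g|g'g'')+(g'|g'').$$
So there is a central extension of $G(F)$ by the additive group of two-forms, with lifts $\tilde g$ satisfying $\tilde g\tilde g'=(g|g')\cdot\widetilde{gg'}$. For $h,h'\in H(F)$ we write $\{h,h'\}=(h|h')$. This symbol is bimultiplicative, alternating and Weyl invariant, and
\begin{equation}\label{symbol}
\{\alpha_j^\vee(z),h\}=\frac1{2d_j}\dlog z\wedge\dlog\alpha_j(h).
\end{equation}

The form $(g|g')$ vanishes in each of these cases: both elements lie in $U$; one normalizes $H$ and the other lies in $U$ or in the opposite unipotent group; one is constant; both are functions of a single element of $F$; or $gg'=1$. It follows that $\sigma(u\delta u')=\tilde u\tilde\delta\tilde u'$ does not depend on the choice of Bruhat decomposition. It satisfies $\sigma(ugu')=\tilde u\sigma(g)\tilde u'$ and $\sigma(g^{-1})=\sigma(g)^{-1}$. For three principal flags in \emph{any} relative position, define a two-form $\Omega(A,B,C)$ by
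$$\sigma(g_A^{-1}g_B)\,\sigma(g_B^{-1}g_C)=\Omega(A,B,C)\cdot\sigma(g_A^{-1}g_C).$$
It is independent of the representatives, $G(F)$-invariant and alternating. It does not change when a flag is multiplied by $s_G$. Associativity gives
\begin{equation}\label{cocycle}
\Omega(A,B,C)+\Omega(A,C,D)=\Omega(A,B,D)+\Omega(B,C,D).
\end{equation}
We may therefore define $\Omega(A_1,\dots,A_m)$ by summing over any triangulation of the $m$-gon. The Bruhat factors are regular functions on the big cell, so $\Omega(A,B,C)$, viewed as a form on $\A^3$, is regular wherever all three pairs are generic.

\begin{lemma}\label{stepform}
Let $\delta(A,B)=\bar wh$.
\begin{enumerate}
\item[(a)] Suppose that a step changes $h$ to $h'$. The form of the triangle it sweeps out, $\Omega(A,B,B')$ or $\Omega(A',A,B)$, is $0$ for a rising step, $\{h,h'\}$ for a level right step, and $-\{h,h'\}$ for a level left step.
\item[(b)] For $t\in H(F)$ we have $\Omega(A,B,Bt)=\{h,t\}$ and $\Omega(A,At,B)=\{t,w(h)\}$.
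\end{enumerate}
\end{lemma}

\begin{proof}
By the vanishing rules, \eqref{sl2} and the conjugations in \eqref{steps} hold for the lifts as well. What remains is the cocycle of the middle factor in \eqref{steps}. It is $0$ for a rising step, and it is $(\delta|\alpha_j^\vee(y))=\{h,h'\}$ or $(\alpha_i^\vee(1/z)|\delta)=\{h',h\}$ for a level step. The forms in (b) are $(\delta|t)$ and $(t|t^{-1}\delta)$.
\end{proof}

\subsection{The cluster structure on $\Conf_3\A$}\label{triangle}

Let $(A,B,C)$ be the generic point of $\A^3$. Fix a reduced word $\bj=(j_1,\dots,j_N)$ for $w_0$ and put $w_k=s_{j_1}\cdots s_{j_k}$. There are unique $g$ and $h$ with $(B,C)=(gU,g\bar w_0hU)$. The \emph{chain} of the side $BC$ consists of the flags $R_k=g\bar w_kU$. Thus $R_0=B$, $R_Nh=C$ and $\delta(R_{k-1},R_k)=\bar s_{j_k}$.

Let $e_l=\Delta_{l^*}(B,C)$ be the edge function of weight $\omega_l$ at $B$. The \emph{normalized chain} is
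$$\hat R_k=R_k\eta_k,\qquad\text{where}\qquad \omega_i(\eta_k)=\prod_le_l^{[-\langle w_k\omega_i,\alpha_l^\vee\rangle]_+}.$$
It runs from $B$ to $C$. Put $c_k=e_l$ if $w_{k-1}\alpha_{j_k}$ is a simple root $\alpha_l$, and $c_k=1$ otherwise. With $j=j_k$, we have
\begin{equation}\label{chain}
\omega_j(\eta_{k-1})\,\omega_j(\eta_k)=c_k\Pi_j(\eta_k),\qquad\text{and hence}\qquad\delta(\hat R_{k-1},\hat R_k)=\bar s_j\alpha_j^\vee(c_k).
\end{equation}
To see this, pair the identity $w_{k-1}\omega_j+w_k\omega_j=-\sum_{m\ne j}\langle\alpha_j,\alpha_m^\vee\rangle w_k\omega_m$ with $\alpha_l^\vee$. If $w_{k-1}\alpha_j\neq\alpha_l$, then $w_{k-1}^{-1}\alpha_l$ and $w_k^{-1}\alpha_l$ have the same sign. So all terms have the same sign, and the identity survives $x\mapsto[-x]_+$. If $w_{k-1}\alpha_j=\alpha_l$, the identity reads $1-1=0$, and we get one factor $e_l$.

The variables of our seed $\Sigma_\bj(A,B,C)$ are the $N+2n$ functions
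$$\Delta_i(A,B),\qquad e_i,\qquad f_k=\Delta_{j_k}(A,\hat R_k)\quad(1\le k\le N),$$
with multipliers $d_i$, $d_i$ and $d_{j_k}$. By \eqref{steps} and \eqref{chain}, the function $\Delta_i(A,\hat R_k)$ changes with $k$ only when $j_k=i$. So all these functions are variables, and in particular so are the $\Delta_i(A,C)$. We freeze the $3n$ edge functions and call the other $N-n$ variables \emph{face functions}.

We will compute in the following coordinates. Let $Z\subset\A^3$ be the open set where $(A,B)$ and $(B,C)$ are generic. Take a second reduced word $\bi$ and put
$$\lambda_a=\bar s_{i_a}x_{i_a}(z_a)\cdots\bar s_{i_1}x_{i_1}(z_1),\qquad\rho_b=x_{j_1}(y_1)\bar s_{j_1}\cdots x_{j_b}(y_b)\bar s_{j_b}.$$
The products $\lambda_N$ and $\rho_N$ are the usual parameterizations of $\bar w_0U$ and $U\bar w_0$. Hence
\begin{equation}\label{chart}
G\times H^2\times\C^{2N}\to Z,\qquad(g,t,t',z,y)\mapsto(g\lambda_N^{-1}tU,\;gU,\;g\rho_Nt'U)
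\end{equation}
is a principal $U$-bundle, and $\{z=0\}$ is a section. In these coordinates $R_b=g\rho_bU$.

\begin{prop}\label{functions}
\begin{enumerate}
\item[(a)] Each $f_k$ is prime on $\A^3$. If $w_k\omega_{j_k}=\mu-\nu$, where $\mu$ and $\nu$ are dominant with disjoint supports, then $f_k$ has weight $(\omega_{j_k}^*,\mu,\nu^*)$.
\item[(b)] The variables are birational coordinates on $\Conf_3\A$. Let $\vol$ be the wedge product of their logarithmic differentials. On $Z$, this form has simple poles along the divisors $\Delta_i(A,C)=0$ and no other zeros or poles.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Put $j=j_k$. The function $\Delta_j(A,R_k)$ has weight $(\omega_j^*,w_k\omega_j,0)$, which gives the weight of $f_k$. The open set where $(B,C)$ is generic is $G\times H\times\A$, with coordinates $(g,h,g^{-1}A)$. There $f_k$ is a unit times the prime function $\Delta_j(g^{-1}A,\bar w_kU)$.

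It remains to see that $f_k$ has order zero along $e_l=0$. By \eqref{sl2},
$$C_t:=x_l^-(t)\,\overline{s_lw_0}\,U=x_l(1/t)\,\bar w_0\,\alpha_{l^*}^\vee(t)U .$$
On the curve $(U,C_t)$ we thus have $e_l=t$ and $g=x_l(1/t)$. The $G\times H$-orbit of $(U,C_0)$ is dense in the divisor $e_l=0$, so we may compute the order along this curve. The extremal vector $\bar w_kv_j$ lies at an end of its $\alpha_l$-string. Hence $x_l(1/t)\bar w_kv_j$ has a pole of order exactly $[-\langle w_k\omega_j,\alpha_l^\vee\rangle]_+$, and $\eta_k$ cancels it.

(b) Use the section $z=0$. The step from $(A,R_{k-1})$ to $(A,R_k)$ is level. By \eqref{shift}, its parameter $p_k$ is $y_k$ plus a rational function of $y_1,\dots,y_{k-1}$. So the $p_k$, together with the edge functions of $AB$ and $BC$, are birational coordinates. They differ from our variables by an invertible monomial substitution. Thus
$$\vol=\pm\bigwedge_i\dlog\omega_i(t)\wedge\bigwedge_i\dlog\omega_i(t')\wedge\frac{dy_1\wedge\dots\wedge dy_N}{p_1\cdots p_N}.$$
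Since $h(A,R_N)=h(A,B)\prod_k\alpha_{j_k}^\vee(p_k)$, the denominator is $\prod_i\Delta_i(A,C)$ times a unit on $Z$.
\end{proof}

We turn to the matrix. Triangulating from $R_0$ and using Lemma~\ref{stepform}, we find
\begin{equation}\label{flat}
\Omega(R_0,\dots,R_N,C)=0,
\end{equation}
since all the steps rise and $h(R_0,R_N)=1$. Put $h_k=h(A,R_k)$ for $0\le k\le N$, and $h_{N+1}=h(A,C)$. Triangulating $(A,R_0,\dots,R_N,C)$ from $A$ now gives
\begin{equation}\label{fan}
\Omega(A,B,C)=\sum_{k=1}^{N+1}\{h_{k-1},h_k\}.
\end{equation}
The characters of the $h_k$ are Laurent monomials in our variables. So $\Omega(A,B,C)$ has the shape \eqref{form}, and we \emph{define} the matrix of $\Sigma_\bj(A,B,C)$ by it.

\begin{prop}\label{quiver}
\begin{enumerate}
\item[(a)] The entry $b_{kl}$ is an integer unless $k$ and $l$ index edge functions of the same side. In particular $\Sigma_\bj(A,B,C)$ is a seed.
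\item[(b)] The monomials $X_k$ of the face functions are part of a basis of the lattice of Laurent monomials.
\item[(c)] Orient the sides as $A\to B\to C\to A$. If an edge function has weight $\omega_l$ at an endpoint of its side, then its monomial $X$ has weight $\alpha_l/2$ there if the side leaves that endpoint, and $-\alpha_l/2$ if it arrives. All other weights of all the monomials $X$ are zero.
\end{enumerate}
\end{prop}

\begin{proof}
Put $h_{-1}=h_{N+2}=1$. A variable $f=\Delta_i(A,\hat R_k)$ occurs in $h_m$, as a factor $\alpha_i^\vee(f)$, exactly for $m$ in an interval $r\le m<r'$. Here $r$ and $r'$ are consecutive elements of $\{0\}\cup\{m:j_m=i\}\cup\{N+2\}$. Contract \eqref{fan} with $f\,\partial/\partial f$, using \eqref{symbol}. The sum telescopes, and the monomial of $f$ is
\begin{equation}\label{rows}
X_f=q_{r'}/q_r,\qquad q_r=\alpha_i(h_{r-1}h_r)^{1/2}.
\end{equation}
The factor $q_0$ involves only the side $AB$, and $q_{N+2}$ only the side $AC$. When $j_r=i$, formula \eqref{chain} gives
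\begin{equation}\label{q}
q_r=\frac{\Delta_i(A,\hat R_{r-1})\,f_r}{c_r\,\Pi_i(h(A,\hat R_r))}.
\end{equation}
This proves (a) for all rows but those of the $e_l$. Those follow by skew-symmetry, because $c_r=e_l$ implies $d_l=d_i$. For a face function $f_r$, the monomial $X_r$ contains $f_{r'}$ to the first power and no $f_m$ with $m>r'$. The map $r\mapsto r'$ is injective, so (b) follows.

For (c), adjoin a generic $t\in H$ to the field. By \eqref{cocycle} for $(A,B,Bt,C)$ and Lemma~\ref{stepform}(b),
\begin{align*}
\Omega(A,Bt,C)-\Omega(A,B,C)&=\{t,w_0(h(B,C))\}-\{h(A,B),t\}\\
&=\sum_l\frac1{2d_l}\bigl(\dlog e_l-\dlog\Delta_l(A,B)\bigr)\wedge\dlog\alpha_l(t).
\end{align*}
By \eqref{form}, the part of the left side which is linear in $dt$ is $\sum_kd_k^{-1}\dlog f_k\wedge\dlog\xi_k(t)$, where $k$ runs over all variables and $\xi_k$ is the weight of $X_k$ at $B$. Comparing coefficients proves (c) at $B$. Since $\Omega$ is cyclically invariant, the same argument applies at $A$ and $C$.
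\end{proof}

\subsection{Paths in a grid}\label{grid}

Let $(A,B,B',C)$ be either the generic point of $\A^4$, or the generic point of $\A^3$ with $B'=B$. Put $\Omega=\Omega(A,B,B',C)$; in the second case this is $\Omega(A,B,C)$. Let $\bi$ and $\bj$ be \emph{any} two reduced words for $w_0$, and let $\bi^{op}$ be the reverse of $\bi$.

Let $R_0=B',\dots,R_N$ be the chain of $B'C$ for the word $\bj$. Take the chain of $AB$ for the word $\bi^{op}$, after rescaling $A$ so that the chain ends exactly at $B$, and number it backwards. This gives flags $L_0=B,\dots,L_N\in AH$ with $\delta(L_a,L_{a-1})=\bar s_{i_a}$. Let $\hat L_a$ and $\hat R_b$ be the normalized chains of $AB$ and $B'C$, numbered in the same way. They differ from $L_a$ and $R_b$ by elements of $H$ whose characters are Laurent monomials in the edge functions of these two sides.

Place the pair $(L_a,R_b)$ at the point $(a,b)$. A monotone lattice path $\gamma$ from $(0,0)$ to $(N,N)$ is then a sequence of left and right steps. By \eqref{shift}, each parameter is a new independent variable plus a function of the earlier ones, so it is non-zero. Let $\Lambda_\gamma\subset F^\times$ be the group generated by the edge functions of $AB$ and $B'C$ and the characters of $h(L_a,R_b)$ for $(a,b)\in\gamma$. By \eqref{steps}, we may replace the characters at the points $(a,b)\ne(0,0)$ by the parameters of the level steps.

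The path also triangulates the polygon $(L_N,\dots,L_0,R_0,\dots,R_N)$. By \eqref{flat} and its mirror image,
\begin{equation}\label{pathform}
\Omega=\Omega(A,L_N,C)+\Omega(L_N,R_N,C)+\sum_{\text{level steps of }\gamma}\pm\{h,h'\},
\end{equation}
with the signs of Lemma~\ref{stepform}. So $\Omega$ is a rational combination of forms $\dlog\phi\wedge\dlog\psi$ with $\phi,\psi\in\Lambda_\gamma$.

Let $\gamma$ and $\gamma'$ differ in one square, where $\gamma$ takes the left step first. In cases (i) and (ii) of Lemma~\ref{square} we have $\Lambda_\gamma=\Lambda_{\gamma'}$. In case (iii), define $\Lambda_0$ like $\Lambda_\gamma$, using only the points common to both paths. It contains the edge functions of all sides, as well as $v$ and $\alpha_j(h)$. The group $\Lambda_\gamma$ is generated by $\Lambda_0$ and $z$, and $\Lambda_{\gamma'}$ by $\Lambda_0$ and $y$.

\begin{lemma}\label{exchange}
In case (iii), let $f\in z\Lambda_0$ and $f'\in y\Lambda_0$. Suppose that $f$ and a basis of $\Lambda_0$ are birational coordinates on the configuration space. Give $f$ and $f'$ the multiplier $d_j$, and put $Y=\alpha_j(h)v$. Then $X_f=Y$, and
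\begin{equation}\label{almost}
ff'=M\,(Y^++Y^-)\qquad\text{for some }M\in\Lambda_0.
\end{equation}
Replacing $f$ by $f'$ gives birational coordinates with the same form $\vol$, up to sign. If the first coordinates form a seed with two-form $\Omega$, and $M=1$, then the second form its mutation at $f$.
\end{lemma}

\begin{proof}
By \eqref{symbol}, the two steps of $\gamma$ in the square contribute
$$-\{h,h\alpha_j^\vee(z)\}+\{h\alpha_j^\vee(z),h\alpha_j^\vee(v)\}=d_j^{-1}\dlog z\wedge\dlog Y+\{h,h_{11}\}$$
to \eqref{pathform}. All other terms involve only $\Lambda_0$. Hence $X_f=Y$. Next, $yz=\alpha_j(h)^{-1}(1+Y)$ gives \eqref{almost}, and with it the statement on coordinates and $\vol$. If $M=1$, then $f'$ is the mutated variable. The matrices agree as well, because mutation preserves $\Omega$ and $\Omega$ determines the matrix.
\end{proof}

\subsection{The sequence of mutations for a flip}

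To \emph{amalgamate} the seeds of several triangles \cite{FG3}, we identify the edge functions along glued sides, unfreeze them, and add the two-forms.

\begin{prop}\label{flip}
On $\Conf_4\A$, the amalgamation of $\Sigma_{\bi^{op}}(s_GB',A,B)$ and $\Sigma_\bj(A,B',C)$ is related by mutations to the amalgamation of $\Sigma_\bj(B,B',C)$ and $\Sigma_{\bi^{op}}(s_GC,A,B)$.
\end{prop}

\begin{proof}
First, an amalgamation of any two of our triangles is a seed. Indeed, the diagonal has opposite orientations in the two triangles. So by Proposition~\ref{quiver}(c), the monomial $X$ of a variable on the diagonal has weight zero. Its exponents off the diagonal are integers. The variables on the diagonal have weights $\omega_1,\dots,\omega_n$ at an endpoint, so their exponents are integers too.

Attach to a path $\gamma$ the edge functions of $AB$ and $B'C$ and the functions $\Delta_l^{a,b}=\Delta_l(\hat L_a,\hat R_b)$ for $(a,b)\in\gamma$, where $\Delta_l$ has multiplier $d_l$. By \eqref{steps} and \eqref{chain}, a right step of type $j$ changes only $\Delta_j$, and a left step of type $i$ changes only $\Delta_{i^*}$. So we get $3n+2N$ generators of $\Lambda_\gamma$. By \eqref{swap} and \eqref{cocycle}, the two extreme paths give the two amalgamations in the statement.

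Move from one to the other a square at a time. Let the square have far corner $(a,b)$, and put $i=i_a$, $j=j_b$. If $i^*\ne j$, the set of functions does not change. If $i^*=j$, we are in case (iii). Let $c$ and $c'$ be the factors in \eqref{chain} for the right and left steps. Apply \eqref{plucker} to the flags $\hat L_a\alpha_i^\vee(1/c')$, $\hat L_{a-1}$, $\hat R_{b-1}$, $\hat R_b\alpha_j^\vee(1/c)$. We get
\begin{equation}\label{fliprel}
\Delta_j^{a,b-1}\Delta_j^{a-1,b}=\Delta_j^{a-1,b-1}\Delta_j^{a,b}+cc'\prod_{l\ne j}(\Delta_l^{a,b})^{-\langle\alpha_j,\alpha_l^\vee\rangle}.
\end{equation}
The first term on the right, divided by the left side, is unchanged by rescaling the flags, so it equals $v/yz=Y/(1+Y)$. The two terms on the right therefore have ratio $Y$. They have no variable in common, so $M=1$ in Lemma~\ref{exchange}.
\end{proof}

\subsection{$S_3$ symmetries and reduced words}

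Now let $B'=B$. The pairs $(L_a,R_b)$ need no longer be generic, and we find the variables by factoring.

\begin{lemma}\label{primes}
The primes on $\A^3$ that lie in $\Lambda_\gamma$ form a basis of $\Lambda_\gamma$. They are the edge functions of $AB$ and $BC$, and one function for each level step, whose divisor on $Z$ is the zero divisor of the parameter of that step.
\end{lemma}

\begin{proof}
Use the coordinates \eqref{chart}. The pair $(L_a,R_b)$ is represented by $\lambda_a\rho_b$, and each step introduces one new coordinate $z_a$ or $y_b$. Exactly $N$ steps rise. Let $p_1,\dots,p_N$ be the parameters of the level steps, in order. We claim that
$$p_s=P_s/(\text{a monomial in }P_1,\dots,P_{s-1}),$$
where $P_s$ is an irreducible polynomial involving the new coordinate $\tau$ of that step and no later coordinate.

Assume this for the earlier level steps. By \eqref{steps}, the Bruhat factors just before our step are defined over the ring generated by the earlier coordinates and $P_1^{-1},\dots,P_{s-1}^{-1}$. By \eqref{shift}, $p_s=\tau+Q/Q'$, where the fraction is in lowest terms, involves only earlier coordinates, and has a monomial in $P_1,\dots,P_{s-1}$ as denominator. Then $P_s=Q'\tau+Q$ is irreducible, which proves the claim.

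Each $P_s$ is a monomial in $p_1,\dots,p_s$, so it lies in $\Lambda_\gamma$ and is a prime function on $Z$. Multiply it by the Laurent monomial in the edge functions of $AB$ and $BC$ which clears its zeros and poles outside $Z$. Together with these edge functions we obtain generators of $\Lambda_\gamma$ that are primes on $\A^3$ with distinct divisors. They form a basis, and no other Laurent monomial in them is prime.
\end{proof}

Let $\Sigma_\gamma$ be this basis, together with the form $\Omega$. The edge functions of $AB$ and $BC$ keep their multipliers, and the variable of a step of type $i$ has multiplier $d_i$. The $\Delta_i(A,C)$ are primes in $\Lambda_\gamma$, so they belong to the basis. We freeze all $3n$ edge functions.

\begin{theorem}\label{rotation}
For any reduced words $\bi$ and $\bj$, the seeds $\Sigma_\bj(A,B,C)$ and $\Sigma_{\bi^{op}}(s_GC,A,B)$ are related by mutations.
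\end{theorem}

\begin{proof}
If $\gamma$ takes all its left steps first, then the variables of $\Sigma_\bj(A,B,C)$ are primes which generate $\Lambda_\gamma$. So $\Sigma_\gamma=\Sigma_\bj(A,B,C)$. In the same way, by \eqref{swap}, the other extreme path gives $\Sigma_{\bi^{op}}(s_GC,A,B)$. We move from the first path to the second a square at a time.

\emph{At most one variable changes.} In cases (i) and (ii) the group $\Lambda_\gamma$ does not change, so neither do its primes. In case (iii), let $f$ and $f'$ be the variables of the first steps of $\gamma$ and $\gamma'$ in the square, and let $D=\{f=0\}$. The polynomial defining $D$ involves the coordinate $z_a$ of the square, but neither $y_b$ nor any later coordinate. So $D$ is not the divisor of a variable of $\gamma'$, except possibly the one for the second step in the square. That step has parameter $z-1/(y\alpha_j(h))$. This does not vanish on $D$, since $z$ does and $y\alpha_j(h)$ is independent of $z_a$.

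Thus $\ord_D$ is zero on $\Lambda_{\gamma'}\supset\Lambda_0$, while $\ord_Dz=1$. It follows that $f\in z\Lambda_0$, and that the other variables of $\gamma$ are a basis of $\Lambda_0$, namely its set of primes. By symmetry the same holds for $f'$ and $\gamma'$. So Lemma~\ref{exchange} applies.

In all three cases the multipliers match. Steps outside the square keep their parameters, and hence their variables. Inside the square, either the same is true or $d_i=d_j$.

\emph{The volume form.} By Lemma~\ref{exchange} and induction, every $\Sigma_\gamma$ is a coordinate system, and all have the same form $\vol$ up to sign. In particular $\vol$ is preserved, up to sign, by the twisted cyclic shift. Applying Proposition~\ref{functions}(b) to the three rotations of the triangle, we find that $\vol$ has order $-1$ along the $3n$ edge divisors of $\A^3$ and order $0$ along every other divisor.

Let $\phi$ be a variable of $\Sigma_\gamma$, and let $E=\{\phi=0\}$. Suppose that $m$ multiplicatively independent Laurent monomials $Y_1,\dots,Y_m$ in the other variables are constant on $E$. At the generic point of $E$, each $\dlog Y_s$ is then divisible by $\phi$ modulo $d\phi$. Moreover $\vol$ is the wedge product of $\dlog\phi\wedge\dlog Y_1\wedge\dots\wedge\dlog Y_m$ with a form regular there. So $\ord_E\vol\ge m-1$, that is,
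\begin{equation}\label{bound}
m=0\ \text{ if $\phi$ is frozen},\qquad m\le1\ \text{ if $\phi$ is unfrozen}.
\end{equation}

\emph{The monomial $M$ is $1$.} By induction, assume that $\Sigma_\gamma$ is a seed obtained from $\Sigma_\bj(A,B,C)$ by mutations. Its unfrozen rows are linearly independent, by Proposition~\ref{quiver}(b). In case (iii), $f$ is unfrozen because $f\notin\Lambda_0$. Suppose that a variable $\phi\neq f$ occurs in the monomial $M$ of \eqref{almost}. Since $f$ and $f'$ have order zero along $E=\{\phi=0\}$, the sum $Y^++Y^-$ must vanish on $E$. The two terms are coprime, so $\phi$ occurs in neither, and the non-trivial monomial $X_f=Y$ equals $-1$ on $E$.

If $\phi$ is frozen, this contradicts \eqref{bound}. If $\phi$ is unfrozen, then $E$ is not an edge divisor, so $\Omega$ is regular along $E$. Its residue there is $d_\phi^{-1}\dlog X_\phi|_E$, so $X_\phi$ is constant on $E$ as well. Since $X_f$ and $X_\phi$ are independent, this again contradicts \eqref{bound}. Hence $M=1$, and $\Sigma_{\gamma'}$ is the mutation of $\Sigma_\gamma$ at $f$.
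\end{proof}

\begin{cor}\label{words}
The seeds on $\Conf_3\A$ given by all reduced words and all three choices of first vertex are related by mutations.
\end{cor}

\begin{proof}
Fix $\bi$ in Theorem~\ref{rotation} and vary $\bj$. Then rotate the triangle and repeat.
\end{proof}

The six clusters that \cite{Le2} attaches to the elements of $S_3$ are the rotations of the clusters for a word and for its reverse. So all the $S_3$ symmetries are realized by mutations.

\subsection{General surfaces and the space $\X_{G',S}$}

Choose an ideal triangulation of $S$, and a first vertex and a reduced word in each triangle. Amalgamate the seeds of the triangles. By Proposition~\ref{quiver}(a) and the first paragraph of the proof of Proposition~\ref{flip}, the result is a seed $\Sigma$.

For an unfrozen index $k$, the monomial $X_k$ comes from one triangle, or from the quadrilateral around one edge, and it has weight zero at every vertex of that polygon. Given a framed local system, lift the polygon to the universal cover, lift its flags to principal flags in any way, and evaluate the monomial. This defines a rational function on $\X_{G',S}$, which we again call $X_k$.

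\begin{theorem}\label{main}
Let $G$ be any simply connected semi-simple group.
\begin{enumerate}
\item The variables $f_k$ of $\Sigma$ are birational coordinates on $\A_{G,S}$. The functions $X_k$, for $k$ unfrozen, are birational coordinates on $\X_{G',S}$. They satisfy $p^*X_k=\prod_lf_l^{b_{kl}}$.
\item Any two such seeds, for triangulations without self-folded triangles, are related by a sequence of mutations which carries both coordinate systems of the first to those of the second.
\end{enumerate}
Thus $(\A_{G,S},\X_{G',S})$ is a cluster ensemble, and the mapping class group acts on it by cluster transformations.
\end{theorem}

\begin{proof}
(1) The statement on $\A_{G,S}$ follows from Proposition~\ref{functions}(b) and Section~\ref{spaces}. The formula for $p$ holds by definition.

The function field of $\Conf_3\B$ is the field of $H^3$-invariant functions on $\Conf_3\A$, so it is generated by the Laurent monomials of weight zero. These form a lattice of rank $\dim\Conf_3\B=N-n$. By Proposition~\ref{quiver}(b) and (c), the $N-n$ face monomials $X_k$ are a basis of this lattice. So they are coordinates on $\Conf_3\B$.

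Now glue $(A,B,C)$ to $(A,C,D)$, with $(A,C)=(U,\bar w_0hU)$. Changing the gluing by $t\in H$ replaces $D$ by $tD$. The second triangle becomes equivalent to $(At^{-1},Cw_0(t)^{-1},D)$. Consider the edge function of $AC$ with weight $(\omega_l,\omega_{l^*})$. By Proposition~\ref{quiver}(c), its coordinate $X$ is multiplied by the value at $t$ of the character $-\frac12\alpha_l+\frac12w_0\alpha_{l^*}=-\alpha_l$. The simple roots are a basis of the characters of $H'$, so the $n$ coordinates of an edge parameterize the gluings along it. By Section~\ref{spaces}, this proves (1).

(2) It suffices to change the choices in one triangle, or to make one flip between triangulations without self-folded triangles. Corollary~\ref{words} and Proposition~\ref{flip} do this by mutations inside a triangle or a quadrilateral. The formulas of Section~\ref{cluster} show that a mutation at an interior index $k$ commutes with gluing the polygon into $S$, provided that no variable of $X_k^+$ is identified with a variable of $X_k^-$. This applies to \eqref{xmut} too, since the coordinate $X_l$ of a glued edge is the product of the monomials from its two sides, evaluated on any lifts of the flags.

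The proviso always holds. Two sides of one triangle are never identified, so we need only consider opposite sides of the quadrilateral in \eqref{fliprel}. The edge functions of $AB$ and $B'C$ occur only in the second term. Gluing $BB'$ to $AC$ identifies $\Delta_l(B,B')$ with $\Delta_l(A,C)$, because $S$ is oriented. These two functions can occur only in the first term if $l=j$, and only in the second if $l\ne j$.

Finally, a mapping class carries the seed of one set of choices to an isomorphic seed for another.
\end{proof}

\begin{rmk}
Self-folded triangles must be left out of (2) already for $SL_2$ \cite{FST}. They are allowed in (1).
\end{rmk}

\begin{rmk}
An automorphism of the Dynkin diagram acts on $G$ preserving the pinning, and it carries the seed of one reduced word to the seed of another. So Corollary~\ref{words} also shows that outer automorphisms of $G$ act by cluster transformations, as in \cite[Section 4]{Le2}.
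\end{rmk}

\section{$G$ has type $G_2$}

Let $\alpha_1=2\omega_1-\omega_2$ be the short simple root and $\alpha_2=2\omega_2-3\omega_1$ the long one. The two nodes are called $a$ and $b$ in \cite{Le2}. Here $s_G=1$ and $i^*=i$. Take $\bj=(1,2,1,2,1,2)$, and let $(A,B,C)$ be the flags $(A_3,A_1,A_2)$ of that paper.

\subsection{The functions and the quiver}

Proposition~\ref{functions} gives the following weights.
$$\begin{array}{c|cccccc}
&f_1&f_2&f_3&f_4&f_5&f_6\\\hline
A&\omega_1&\omega_2&\omega_1&\omega_2&\omega_1&\omega_2\\
B&\omega_2&2\omega_2&\omega_2&\omega_2&0&0\\
C&\omega_1&3\omega_1&2\omega_1&3\omega_1&\omega_1&\omega_2
\end{array}$$
These are the weights in \cite[Figure 13]{Le2}. Let $x$ lie in the negative Borel subgroup. On the triple $(xU,\bar w_0U,U)$, the function $f_k$ is the generalized minor $\Delta_{w_k\omega_{j_k},\omega_{j_k}}(x)$. A function on $\Conf_3\A$ is determined by its weight and its values on these triples, so our functions are Le's.

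Put $f_{-1}=\Delta_1(A,B)$ and $f_0=\Delta_2(A,B)$. We have $c_1=e_1$ and $c_6=e_2$, and the other $c_k$ are $1$. Formulas \eqref{rows} and \eqref{q} give
\begin{gather*}
X_1=\frac{e_1f_0f_3}{f_{-1}f_2},\qquad X_2=\frac{f_1^3f_4}{f_0f_3^3},\qquad X_3=\frac{f_2f_5}{f_1f_4},\qquad X_4=\frac{f_3^3f_6}{e_2f_2f_5^3},\\
X_{-1}=\frac{f_1}{e_1f_0^{1/2}},\qquad X_0=\frac{f_{-1}^{3/2}f_2}{f_1^3},\qquad X_5=\frac{f_4}{f_3f_6^{1/2}},\qquad X_6=\frac{e_2f_5^{3/2}}{f_4}.
\end{gather*}
Up to skew-symmetry, the only remaining entry is $b_{e_1e_2}$, which is $1/2$ by Proposition~\ref{quiver}(c). This is the quiver of \cite[Figure 12]{Le2}, half-arrows included, with $f_{2r-1}$, $f_{2r}$, $e_1$, $e_2$ at the vertices $x_{ar}$, $x_{br}$, $x_a$, $x_b$.

\subsection{The sequences of mutations}

The mutations are the squares of kind (iii). In type $G_2$, these are the squares with far corner $(a,b)$ for which $i_a=j_b$ and the pair $(L_{a-1},R_{b-1})$ is generic.
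\begin{itemize}
\item In the quadrilateral every pair is generic. A flip takes $18$ mutations, as in \cite{Le2}.
\item In the triangle with $\bi=\bj^{op}$, the relative position at $(a,b)$ has length $\min(a+b,6)$. The mutations are the six squares with $a+b\in\{9,11\}$. They realize the rotation, which also takes six mutations in \cite{Z}.
\item In the triangle with $\bi=\bj$, the length is $\min(a+b-1,6)$ for $a,b\ge1$. The mutations are $(6,4)$, then $(5,5)$ and $(6,6)$, then $(4,6)$. They realize the transposition $(23)$, which takes four mutations in three stages in \cite{Le2}.
\end{itemize}

Theorem~\ref{main}, Corollary~\ref{words} and Proposition~\ref{flip} now specialize to the main theorem of \cite{Le2}.

\begin{theorem}
Let $G$ have type $G_2$. The seeds of \cite{Le2} make $(\A_{G,S},\X_{G',S})$ a cluster ensemble, and the $S_3$ symmetries of a triangle and the flip of a quadrilateral are realized by mutations.
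\end{theorem}

\begin{thebibliography}{CGGLSS}

\bibitem[AKP]{AKP} J. Aramayona, T. Koberda, H. Parlier, \emph{Injective maps between flip graphs}, arXiv:1409.7046.

\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin, A. Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005), 1--52.

\bibitem[CGGLSS]{CGGLSS} R. Casals, E. Gorsky, M. Gorsky, I. Le, L. Shen, J. Simental, \emph{Cluster structures on braid varieties}, arXiv:2207.11607.

\bibitem[FG1]{FG1} V. Fock, A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006), 1--211.

\bibitem[FG2]{FG2} V. Fock, A. Goncharov, \emph{Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 865--930.

\bibitem[FG3]{FG3} V. Fock, A. Goncharov, \emph{Cluster $\X$-varieties, amalgamation and Poisson--Lie groups}, arXiv:math/0508408.

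\bibitem[FST]{FST} S. Fomin, M. Shapiro, D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. 201 (2008), 83--146.

\bibitem[FZ]{FZ} S. Fomin, A. Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. 12 (1999), 335--380.

\bibitem[GLSB]{GLSB} P. Galashin, T. Lam, M. Sherman-Bennett, \emph{Braid variety cluster structures, II: general type}, arXiv:2301.07268.

\bibitem[GSV]{GSV} M. Gekhtman, M. Shapiro, A. Vainshtein, \emph{Cluster algebras and Weil--Petersson forms}, Duke Math. J. 127 (2005), 291--311.

\bibitem[Gi]{Gi} S. Gilles, \emph{Fock--Goncharov coordinates for semisimple Lie groups}, arXiv:2104.04941.

\bibitem[GS]{GS} A. Goncharov, L. Shen, \emph{Quantum geometry of moduli spaces of local systems and representation theory}, arXiv:1904.10491.

\bibitem[LF]{LF} D. Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces, Part II: Arc representations}, arXiv:0909.4100.

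\bibitem[Le1]{Le1} I. Le, \emph{Cluster structures on higher Teichm\"uller spaces for classical groups}, Forum Math. Sigma 7 (2019), e13.

\bibitem[Le2]{Le2} I. Le, \emph{An approach to higher Teichm\"uller spaces for classical groups}, arXiv:1606.00961. Also titled \emph{An approach to cluster structures on moduli of local systems for general groups}.

\bibitem[LL]{LL} I. Le, S. Luo, \emph{Generalized minors and tensor invariants}, arXiv:1901.09855.

\bibitem[M]{M} A. Mellit, \emph{Cell decompositions of character varieties}, arXiv:1905.10685.

\bibitem[SW]{SW} L. Shen, D. Weng, \emph{Cluster structures on double Bott--Samelson cells}, arXiv:1904.07992.

\bibitem[St]{St} R. Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\bibitem[Z]{Z} C. Zickert, \emph{Fock--Goncharov coordinates for rank two Lie groups}, arXiv:1605.08297.

\end{thebibliography}

\end{document}
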